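\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,url}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\jt}{\langle t\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Modified fKdV and fNLS equations]{A short proof of modified scattering for the modified fractional Korteweg-de Vries and nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Saut and Wang on global existence and modified scattering for small solutions of the modified fractional Korteweg-de Vries equation, for all $-1<\alpha<1$, $\alpha\neq0$. No multilinear oscillatory integral is estimated. The asymptotic equation is derived in $L^2$ from the linear stationary phase formula, and uniform bounds follow by interpolation. With one more low frequency estimate, the argument also gives their companion theorem for the cubic fractional Schr\"odinger equation, except for one weighted bound, which we show to be false as stated.
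\end{abstract}
\maketitle

\section{Introduction}

This paper is about two cubic equations on the line. The first is the modified fractional Korteweg-de Vries (fKdV) equation for a real function $u(x,t)$,
\begin{equation}\label{kdv}
\partial_tu-|D|^\alpha\partial_xu+\kappa u^2\partial_xu=0,
\end{equation}
and the second is the cubic fractional Schr\"odinger (fNLS) equation for a complex function,
\begin{equation}\label{nls}
\ii\partial_tu-|D|^{\alpha+1}u+\kappa|u|^2u=0.
\end{equation}
Throughout, $D=-\ii\partial_x$, $\kappa=\pm1$, $\alpha\in(-1,1)\setminus\{0\}$ and $u(\cdot,0)=u_0$.

Free waves decay like $t^{-1/2}$, so the cubic term acts as a potential of size $1/t$ and produces a logarithmic phase. For the classical Schr\"odinger equation this goes back to Ozawa \cite{Oz} and Hayashi and Naumkin \cite{HN98}; see also \cite{KP}. Equation \eqref{nls} was treated by Ionescu and Pusateri \cite{IP} for $\alpha=-1/2$, and in \cite{HN17,HN20,Nau} for other $\alpha\le1/2$. Equation \eqref{kdv} with $\alpha<0$ was treated in \cite{SW1}; see also \cite{Ha}. Saut and Wang \cite{SW} then considered the whole range of $\alpha$ for both equations. The wave packet method of Ifrim and Tataru covers smooth dispersion relations with gauge invariant nonlinearities \cite{IT}, and has been applied to \eqref{kdv} with $\alpha=2$ and $\alpha=1$ in \cite{HG,By}.

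Put $\zeta(\xi)=|\xi|^{(1-\alpha)/4}+|\xi|^{10}$, $\|f\|_Z=\|\zeta\widehat f\|_{L^\infty}$ and $\|f\|_{H^{1,1}}=\|\langle x\rangle f\|_{H^1}$.

\begin{theorem}\label{th1}
Let $p_0>0$. There is $\bar\eps=\bar\eps(\alpha,p_0)>0$ such that, if
\begin{equation}\label{data}
\|u_0\|_{H^{100}}+\|u_0\|_{H^{1,1}}\le\eps_0\le\bar\eps,
\end{equation}
then \eqref{kdv} has a unique solution $u\in C(\R;H^{100})$. For $t\ge1$, this solution and its profile $f(t)=e^{-t|D|^\alpha\partial_x}u(t)$ satisfy
\begin{gather}
t^{-p_0}\|u\|_{H^{100}}+t^{-p_0}\|f\|_{H^{1,1}}+\|f\|_Z\lesssim\eps_0,\label{bounds}\\
\|u\|_{L^\infty}+\|\partial_xu\|_{L^\infty}\lesssim\eps_0t^{-1/2}.\label{decay}
\end{gather}
Furthermore, set
\begin{equation}\label{phase}
H(\xi,t)=\gamma(\xi)\int_1^t|\widehat f(\xi,\tau)|^2\,\frac{d\tau}\tau,\qquad
\gamma(\xi)=\frac{\kappa\,\xi|\xi|^{1-\alpha}}{|\alpha|(\alpha+1)}.
\end{equation}
Then for some $w_\infty\in L^\infty$ and all $t\geq1$,
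\begin{equation}\label{scat}
\|e^{\ii H(t)}\zeta\widehat f(t)-w_\infty\|_{L^\infty}\lesssim\eps_0t^{-(1-\alpha)/50}.
\end{equation}
\end{theorem}

This contains all of \cite[Theorem 1.1]{SW}, where the rate in \eqref{scat} is $t^{-p_0}$ with $p_0\le10^{-3}(1-\alpha)$.

\begin{theorem}\label{th2}
Theorem \ref{th1} holds for \eqref{nls}, with
\[
f(t)=e^{\ii t|D|^{\alpha+1}}u(t),\qquad\gamma(\xi)=-\frac{\kappa|\xi|^{1-\alpha}}{|\alpha|(\alpha+1)},
\]
and with $\|x\partial_xf\|_{L^2}$ in place of $\|f\|_{H^{1,1}}$ in \eqref{bounds}.
\end{theorem}

This contains every assertion of \cite[Theorem 1.2]{SW} except
\begin{equation}\label{false}
\|xf(t)\|_{L^2}\lesssim\eps_0t^{p_0},\qquad t\ge1.
\end{equation}
That theorem does need a correction on this point.

\begin{proposition}\label{counter}
For \eqref{nls}, the bound \eqref{false} fails for suitable small Schwartz data if $\alpha\le-1/2$. It also fails if $\alpha>1/2$ and $p_0<(\alpha-1/2)/100$.
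\end{proposition}

The derivation of \eqref{false} in \cite{SW} uses, without proof, a Leibniz rule for $e^{-\ii t|D|^{\alpha+1}}xe^{\ii t|D|^{\alpha+1}}$ modeled on the case $\alpha=1$. For the remaining parameters we neither prove nor disprove \eqref{false}. The weighted norm in Theorem \ref{th2} is the one used in \cite{IP}.

We now describe the method. In \cite{SW} the cubic term is estimated pointwise in frequency, through a triple dyadic decomposition and a resonance analysis for each configuration of sizes and signs. Here we replace $u$ by the leading term of its stationary phase expansion. The cube of that term is exactly a sum of leading terms of free waves, so the same linear estimate, read backwards, yields the asymptotic equation. Its error is small only in $L^2$. This is enough, because a power gain in $L^2$ can be interpolated with the slowly growing energy norms.

The closest earlier argument is the factorization technique of Hayashi and Naumkin \cite{HN98,HN16,HN17}, from which we take the idea of computing the nonlinearity on the amplitude of a free wave. By working in $L^2$ we need only one elementary lemma about that amplitude. Removing the third harmonic by integration in time is standard \cite{HN16,GPR}. The weighted energy estimate for \eqref{kdv} is that of \cite{HN99,SW1}. Interpolation between convergence in a weak norm and slow growth in a strong one is used for the Hartree equation by Pausader and Xie \cite{PX}. Lemma \ref{loc} is a version of the elliptic bounds in \cite{HG,IT}. That a nonsmooth symbol limits spatial decay is also well known; see \cite{Ri}.

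\medskip
\noindent\textbf{Notation and conventions.}
The Fourier transform is unitary, $\|\cdot\|_p$ is the $L^p$ norm, and constants may depend on $\alpha$ and $p_0$. We fix
\[
a=\alpha+1,\qquad s=\frac{a(3-\alpha)}8,\qquad\delta=\min\Big(p_0,\frac{|\alpha|}8,\frac{1-\alpha}{200}\Big),
\]
so that
\begin{equation}\label{s}
a/4<s<\min(a,1/2),\qquad s-\alpha/2>a\delta.
\end{equation}
Both equations read $\LL u=\NN(u)$ with $\LL=\partial_t-\ii\omega(D)$, where
\begin{align*}
\omega&=\xi|\xi|^\alpha,&\NN&=-\tfrac\kappa3\partial_x(u^3),&\Omega&=(0,\infty)&&\text{for \eqref{kdv}},\\
\omega&=-|\xi|^a,&\NN&=\ii\kappa|u|^2u,&\Omega&=\R\setminus\{0\}&&\text{for \eqref{nls}}.
\end{align*}
On $\Omega$ the function $\omega'$ is injective, $\omega''$ has a constant sign $\sigma$, and $|\omega''|=|\alpha|a|\xi|^{\alpha-1}$. A free wave and its leading term are
\begin{align*}
E_tb(x)&=(2\pi)^{-1/2}\int_\Omega e^{\ii(x\xi+t\omega(\xi))}b(\xi)\,d\xi,\\
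A_tb(x)&=e^{\ii\sigma\pi/4}|t\omega''(\xi)|^{-1/2}e^{-\ii\alpha t\omega(\xi)}b(\xi)\quad\text{if }x=-t\omega'(\xi),\ \xi\in\Omega,
\end{align*}
with $A_tb(x)=0$ at all other $x$. For $t>0$ both are isometries from $L^2(\Omega)$ into $L^2(\R)$. We write $h=\widehat f$. Thus $u=2\operatorname{Re}E_th$ for \eqref{kdv} and $u=E_th$ for \eqref{nls}.

The operators $J=x+t\omega'(D)$ and $\Gamma=\partial_xJ=\partial_xx+\ii at\omega(D)$ commute with $\LL$, and act on $h$ as $\ii\partial_\xi$ and $-\xi\partial_\xi$. The scaling field
\[
S=\Gamma+at\LL=at\partial_t+x\partial_x+1
\]
satisfies $\LL S=(S+a)\LL$, and $S-1$ obeys the Leibniz rule.

Frequencies $\lambda,\mu,\nu$ range over $q^{\mathbb Z}$ with $q=2^{1/100}$; the small ratio matters only in Section \ref{sec3}. Let $\varphi$ be smooth, even, supported in $[-q,q]$ and equal to $1$ on $[-1,1]$. Put $P_{\le\lambda}=\varphi(D/\lambda)$, $u_{\le\lambda}=P_{\le\lambda}u$ and $u_\lambda=u_{\le\lambda}-u_{\le\lambda/q}$. For a function $b(\xi)$, the corresponding piece is $b_\lambda=(\varphi(\xi/\lambda)-\varphi(q\xi/\lambda))b$. With $m_\lambda=\min(1,\lambda^s)$, and derivatives taken on $\xi\ne0$, define
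\[
[b]=\|b\|_2+\|\xi b'\|_2,\qquad
\|b\|_Y=\|\xi^{100}b\|_2+\sup_\lambda m_\lambda^{-1}\big\||b|+|\xi b'|\big\|_{L^2(|\xi|\le\lambda)}.
\]
The inequality $\|b\|_\infty^2\le\|b\|_2\|b'\|_2$ on $H^1(\R)$ and $s<1/2$ give
\begin{gather}
[b_\lambda]\lesssim m_\lambda\|b\|_Y,\quad\|b_\lambda\|_2\lesssim\lambda^{-100}\|b\|_Y,\quad\|b_\lambda\|_\infty^2\lesssim\lambda^{-1}\|b_\lambda\|_2[b_\lambda],\label{pieces}\\
\|\widehat v\|_Y\lesssim\|v\|_{H^{100}}+\|v\|_{H^{1,1}}.\label{embed}
\end{gather}

Both theorems are proved by continuity. We put $\eps_1=\eps_0^{1/3}$, assume
\begin{equation}\label{boot}
\jt^{-\delta}\|h(t)\|_Y+\|\zeta h(t)\|_\infty\le\eps_1\qquad(0\le t\le T),
\end{equation}
and show that the left side is then $O(\eps_0)$. By \eqref{embed} and Lemmas \ref{interp} and \ref{local}, the solution then exists, with that bound, for all $t\ge0$. Negative times follow from the symmetries $u(-x,-t)$ of \eqref{kdv} and $\bar u(x,-t)$ of \eqref{nls}.

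Sections \ref{sec2} and \ref{sec3} prove Theorems \ref{th1} and \ref{th2}. The Appendix contains three elementary lemmas and the proof of Proposition \ref{counter}. Apart from textbook inequalities, we quote only the classical local theory in $H^{100}$.

\section{Proof of Theorem \ref{th1}}\label{sec2}

\subsection{Decay estimates}
Summing the stationary phase estimate of Lemma \ref{sp} over frequencies gives the following, for either equation.

\begin{lemma}\label{lin}
For $t>0$,
\begin{gather}
\|A_tb\|_\infty\lesssim t^{-1/2}\|\zeta b\|_\infty,\qquad\|E_tb-A_tb\|_2\lesssim t^{-1/8}\|b\|_Y,\label{L2}\\
\sum_\lambda(1+\lambda)\|E_tb_\lambda\|_\infty\lesssim\jt^{-1/2}\big(\|\zeta b\|_\infty+\jt^{-\delta}\|b\|_Y\big).\label{Linf}
\end{gather}
\end{lemma}

\begin{proof}
The first bound holds because $|\omega''|^{-1}\lesssim\zeta^2$. The second follows from \eqref{sp2}, since $\sum_\lambda\lambda^{-a/8}m_\lambda<\infty$.

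For $t\le1$, \eqref{Linf} follows from $\|E_tb_\lambda\|_\infty\lesssim\lambda\|b_\lambda\|_\infty$. Let $t\ge1$. Since $\|E_tb_\lambda\|_\infty\lesssim\lambda^{1/2}\|b_\lambda\|_2$, the frequencies $\lambda>t^{1/50}$ contribute $O(t^{-1}\|b\|_Y)$. For the others we replace $E_t$ by $A_t$, which contributes $O(t^{-1/2}\|\zeta b\|_\infty)$. By \eqref{sp1} and \eqref{s}, the error is at most a constant times
\[
\Big(t^{-\frac12-\delta}\sum_{\lambda\le1}\lambda^{s-\frac\alpha2-a\delta}+t^{-\frac34}\sum_{1<\lambda\le t^{1/50}}\lambda^{\frac32}\Big)\|b\|_Y\lesssim t^{-\frac12-\delta}\|b\|_Y.\qedhere
\]
\end{proof}

By Bernstein's inequality, \eqref{boot} therefore implies
\begin{equation}\label{apdecay}
\|u(t)\|_{W^{1,\infty}}\lesssim\eps_1\jt^{-1/2}.
\end{equation}
In the same way, \eqref{decay} follows once \eqref{boot} has been improved to $O(\eps_0)$.

\subsection{The main estimates}

\begin{proposition}\label{energy}
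If $u$ solves \eqref{kdv} and \eqref{boot} holds, then
\[
\|u\|_{H^{100}}+\|f\|_{H^{1,1}}+\|h\|_Y\lesssim\eps_0\jt^\delta.
\]
\end{proposition}

\begin{proof}
The function $v=Ju-\kappa atu^3/3$ satisfies $\partial_xv=Su$ and $v(0)=xu_0$. Since $S\partial_x=\partial_x(S-1)$ and $S(u^3)=3u^2Su-2u^3$, the identity $\LL Su=(S+a)\NN$ gives
\[
\LL v+\kappa u^2\partial_xv=\tfrac\kappa3(3-a)u^3.
\]
Let $X=\|u\|_{H^{100}}+\|v\|_{H^1}$. The usual energy estimates, with the transport terms integrated by parts, give $X'\lesssim\|u\|_{W^{1,\infty}}^2X$. By \eqref{apdecay}, $X\lesssim\eps_0\jt^{C\eps_1^2}\le\eps_0\jt^\delta$. Finally $\|xf\|_{H^1}=\|Ju\|_{H^1}\lesssim X$, and \eqref{embed} bounds $\|h\|_Y$.
\end{proof}

For $t\ge1$ let $g=e^{\ii H}h$. The remaining estimate is in $L^2$ only.

\begin{proposition}\label{cauchy}
Under \eqref{boot}, for $1\le t_1\le t_2\le\min(2t_1,T)$,
\begin{equation}\label{C}
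\|\langle\xi\rangle^{-1}(g(t_2)-g(t_1))\|_2\lesssim\eps_0t_1^{\delta-1/8}.
\end{equation}
\end{proposition}

\subsubsection{Reduction to Proposition \ref{cauchy}}\label{red}
We have $|g|=|h|$, $|\gamma|+|\xi\gamma'|\lesssim\zeta^2$ and $\zeta|h|\le\eps_1$. Hence
\[
|\xi\partial_\xi g(t)|\lesssim|\xi\partial_\xi h(t)|+\eps_1^2\int_1^t\big(|h(\tau)|+|\xi\partial_\xi h(\tau)|\big)\frac{d\tau}\tau,
\]
and $\|h\|_Y\lesssim\eps_0\jt^\delta$ implies $\|g(t)\|_Y\lesssim\eps_0t^\delta$. Interpolating this with \eqref{C} by Lemma \ref{interp}, we get
\[
\|\zeta(g(t_2)-g(t_1))\|_\infty\lesssim\eps_0t_1^{\delta-(1-\alpha)/40}\le\eps_0t_1^{-(1-\alpha)/50}.
\]
Summation over dyadic time intervals removes the restriction $t_2\le2t_1$. For $t\le1$ we have $\|\zeta h\|_\infty\lesssim\|h\|_Y\lesssim\eps_0$. It follows that $\|\zeta h\|_\infty\lesssim\eps_0$ on $[0,T]$. This improves \eqref{boot} and proves \eqref{bounds} and \eqref{decay}. Letting $t_2\to\infty$ gives \eqref{scat}.

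\subsubsection{Proof of Proposition \ref{cauchy}}\label{cube}
As $g(-\xi)=\overline{g(\xi)}$, we work on $\xi>0$. We write $R$ for any function with $\|R\|_2\lesssim\eps_1^3t^{\delta-9/8}$, and recall that $\eps_1^3=\eps_0$.

Let $V=A_th$. By \eqref{L2} and \eqref{apdecay}, $u$ and $V$ are $O(\eps_1t^{-1/2})$ in $L^\infty$, and $\|u-2\operatorname{Re}V\|_2\lesssim\eps_1t^{\delta-1/8}$. Therefore
\[
u^3=2\operatorname{Re}\,(3|V|^2V+V^3)+R.
\]
For $t'=3^{-\alpha}t$, homogeneity gives
\[
t'\omega(3\xi)=3t\omega(\xi),\qquad t'\omega'(3\xi)=t\omega'(\xi),\qquad t'\omega''(3\xi)=t\omega''(\xi)/3.
\]
The definition of $A_t$ now yields the exact identities
\begin{equation}\label{exact}
|V|^2V=t^{-1}A_tB,\qquad V^3=t^{-1}A_{t'}\widetilde B,
\end{equation}
where
\[
B=\frac{|h|^2h}{|\omega''|},\qquad\widetilde B(3\xi)=\frac{\ii\sigma\,h(\xi)^3}{\sqrt3\,|\omega''(\xi)|}.
\]
Since $|h|^2/|\omega''|\lesssim\eps_1^2$, the product rule gives $\|B\|_Y+\|\widetilde B\|_Y\lesssim\eps_1^3t^\delta$. So by \eqref{L2} we may replace $A$ by $E$ in \eqref{exact}, at the cost of another $R$. Taking Fourier transforms in $\partial_th=-\frac{\ii\kappa}3\xi e^{-\ii t\omega}\widehat{u^3}$, we obtain
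\[
\partial_th=-\frac{\ii\kappa\xi}t\Big(B+\frac13e^{\ii\beta t\omega}\widetilde B\Big)+\xi R,\qquad\beta=3^{-\alpha}-1\ne0.
\]
The term containing $B$ equals $-\ii h\,\partial_tH$. Hence
\[
g(t_2)-g(t_1)=-\frac{\ii\kappa}3\xi I+\xi\int_{t_1}^{t_2}R\,dt,\qquad I=\int_{t_1}^{t_2}e^{\ii\beta t\omega}G\,dt,
\]
with $G=t^{-1}e^{\ii H}\widetilde B$. The term containing $R$ satisfies \eqref{C}.

Conservation of mass, \eqref{boot} and \eqref{apdecay} give $\|h\|_2+t\|\partial_th\|_2\lesssim\eps_0$ and $|\partial_tH|\lesssim t^{-1}$. Thus $\|G\|_2+t\|\partial_tG\|_2\lesssim\eps_0t^{-1}$. This shows that $\|I\|_2\lesssim\eps_0$ and, after one integration by parts in $t$, that $\|\omega I\|_2\lesssim\eps_0t_1^{-1}$. Since $0<a<2$, we have $\xi/\langle\xi\rangle\le\omega^{1/2}$, and so
\[
\|\xi\langle\xi\rangle^{-1}I\|_2\le\|I\|_2^{1/2}\|\omega I\|_2^{1/2}\lesssim\eps_0t_1^{-1/2}.
\]
This proves Proposition \ref{cauchy}, and with it Theorem \ref{th1}.\qed

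\section{Proof of Theorem \ref{th2}}\label{sec3}

Now let $u$ solve \eqref{nls} and satisfy \eqref{boot}, and put $M=\eps_1\jt^\delta$. The only new task is to bound the low frequency part of $\|h\|_Y$ without \eqref{false}.

\subsection{Decay estimates}
Let $u_\nu^\pm$ be the parts of $u_\nu$ with positive and negative frequencies. By \eqref{Linf}, Lemma \ref{sp} and $s>\alpha/2$, we have \eqref{apdecay} and
\begin{gather}
\sum_{\nu,\pm}\|u_\nu^\pm\|_\infty\lesssim\eps_1\jt^{-1/2},\label{d1}\\
\|u_\nu\|_\infty\lesssim(t\nu^\alpha)^{-1/2}m_\nu M,\qquad\|u_{\le\nu}\|_\infty\lesssim(t\nu^\alpha)^{-1/2}\nu^sM.\label{d2}
\end{gather}
Each piece is smaller away from its group velocities. Define
\[
K_\nu^\pm=\{-t\omega'(\xi):q^{-2}\nu\le\pm\xi\le q^2\nu\},\qquad W_\nu=1+\nu|x|+t\nu^a.
\]

\begin{lemma}\label{loc}
For $t>0$,
\[
\|W_\nu u_\nu^\pm\|_{L^2(\R\setminus K_\nu^\pm)}+\nu^{-1/2}\|W_\nu u_\nu^\pm\|_{L^\infty(\R\setminus K_\nu^\pm)}\lesssim m_\nu M.
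\]
\end{lemma}

\begin{proof}
Take the sign $+$ and write $u_\nu^+=E_tb$. We bound the left side by $C[b]$. Rescaling as in Lemma \ref{sp}, we may assume $\nu=1$. Let $\chi\in C_c^\infty(q^{-2},q^2)$ equal $1$ on $[q^{-1},q]$. For fixed $x\notin K_1^+$, the symbol $k(\xi)=(|x|+t)\chi(\xi)/(x+t\omega'(\xi))$ and its derivatives are bounded uniformly in $x$ and $t$. Integration by parts gives
\[
(|x|+t)|E_tb(x)|=|E_t(k'b+kb')(x)|\lesssim\big(\langle\cdot\rangle^{-2}*(|E_tb|+|E_tb'|)\big)(x).
\]
The function on the right is $O([b])$ in $L^2\cap L^\infty$, and so is $E_tb$ itself.
\end{proof}

\subsection{The main estimates}
The Leibniz rule gives
\[
|\LL Su|=|(S+a)\NN|\lesssim|u|^2(|Su|+|u|).
\]
By \eqref{apdecay}, Gronwall's inequality and $\Gamma u=Su-at\NN$, we deduce
\begin{equation}\label{en}
\|u\|_{H^{100}}+\|Su\|_2+\|\Gamma u\|_2\lesssim\eps_0\jt^{C\eps_1^2}.
\end{equation}
This controls $\|x\partial_xf\|_2\le[h]$. Together with the next proposition, it gives $\|h\|_Y\lesssim\eps_0\jt^\delta$.

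\begin{proposition}\label{low}
For $\lambda\le1$ and $0\le t\le T$,
\begin{equation}\label{lowest}
\|u_{\le\lambda}\|_2+\|\Gamma u_{\le\lambda}\|_2\lesssim\eps_0\lambda^s\jt^\delta.
\end{equation}
\end{proposition}

\subsubsection{Reduction to Proposition \ref{low}}
Define $V$, $B$ and $R$ as in Section \ref{cube}. By \eqref{L2} and the first identity in \eqref{exact},
\[
|u|^2u=|V|^2V+R=t^{-1}E_tB+R.
\]
Thus $\partial_th=\ii\kappa t^{-1}B+R=-\ii h\,\partial_tH+R$, and $g=e^{\ii H}h$ satisfies
\begin{equation}\label{gt}
\|\partial_tg\|_2\lesssim\eps_1^3t^{\delta-9/8}.
\end{equation}
This implies \eqref{C}. Section \ref{red} now applies without change and proves Theorem \ref{th2}.

\subsubsection{Proof of Proposition \ref{low}}
Put $v=u_{\le2\lambda}$ and write $\LL u_{\le\lambda}=F_1+F_2$, where
\[
F_1=P_{\le\lambda}\NN(u-v),\qquad F_2=P_{\le\lambda}\big(\NN(u)-\NN(u-v)\big).
\]
We estimate $F_1$ at fixed time and $F_2$ with the scaling field. Note that $\|\Gamma F\|_2\lesssim\|W_\lambda F\|_2$ whenever $F$ has frequencies $O(\lambda)$.

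\medskip
\noindent\textbf{Step 1: fixed time bounds.} We claim that
\begin{equation}\label{F}
\|W_\lambda F_1\|_2+\|F_2\|_2\lesssim\eps_0\lambda^s\jt^{\delta-1}.
\end{equation}
For $F_2$ this follows from \eqref{d1} and $\|v\|_2\lesssim\lambda^sM$. For $F_1$ we use that, when $\nu\ge\lambda$,
\begin{equation}\label{W}
\begin{split}
\|W_\lambda P_{\le\lambda}F\|_2&\lesssim\lambda^{1/2}\|F\|_1+\lambda\|xF\|_2+t\lambda^a\|F\|_2\\
&\lesssim(\lambda/\nu)^{\min(a,1/2)}\|W_\nu F\|_2.
\end{split}
\end{equation}
Expand $\NN(u-v)$ into products $U_1\overline{U_2}U_3$ of pieces $U_j=u_{\nu_j}^\pm$ with $\nu_j>2\lambda$, and let $K_j$ be the corresponding sets $K_{\nu_j}^\pm$.

Suppose the three sets share a point $-t\omega'(\xi_0)$. Then all three spectra lie in $[q^{-3},q^3]\xi_0$, and $|\xi_0|\ge2q^{-2}\lambda$. The frequencies of the product have modulus at least $(2q^{-3}-q^3)|\xi_0|>q\lambda$, so $P_{\le\lambda}$ annihilates it.

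Otherwise, partition $\R$ into three sets $X_j$ with $X_j\cap K_j=\emptyset$. To $\mathbf 1_{X_j}U_1\overline{U_2}U_3$ apply \eqref{W} with $\nu=\nu_j$. Use Lemma \ref{loc} for $U_j$, and sum over the other two factors by \eqref{d1}. We find
\[
\|W_\lambda F_1\|_2\lesssim\eps_1^2\jt^{-1}M\sum_{\nu>2\lambda}(\lambda/\nu)^{\min(a,1/2)}\nu^s,
\]
and \eqref{F} follows from \eqref{s}.

Integrating \eqref{F} in time proves \eqref{lowest} for $\|u_{\le\lambda}\|_2$. We also obtain, for every $\mu$,
\begin{equation}\label{e}
\|u_{\le\mu}\|_2+\|Su_{\le\mu}\|_2\lesssim e_\mu:=\min\big(m_\mu M,\ \eps_0\jt^{C\eps_1^2}\big).
\end{equation}
Indeed, $[S,P_{\le\mu}]$ is uniformly bounded on $L^2$, so \eqref{en} gives the second bound, which implies the first when $\mu>1$. For $\mu\le1$ the first follows from $S=\Gamma+at\LL$, \eqref{boot}, and \eqref{F} with $\lambda=\mu$.

\medskip
\noindent\textbf{Step 2: the scaling field.} We have
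\begin{equation}\label{id}
\LL(\Gamma u_{\le\lambda}+atF_2)=\Gamma F_1+(S+a)F_2.
\end{equation}
Up to conjugations, $\NN(u)-\NN(u-v)$ is a sum of products $vU_1U_2$. Each $U_j$ is either $v$, to which we assign the scale $\lambda$, or a piece $u_\mu$ of scale $\mu>2\lambda$. Only terms in which $U_1$ and $U_2$ have comparable scales survive $P_{\le\lambda}$. The Leibniz rule, \eqref{e} and \eqref{d1} thus give
\[
\|SF_2\|_2\lesssim\eps_0\lambda^s\jt^{\delta-1}+\Sigma,\qquad\Sigma=\sum_{\mu\ge4\lambda}e_\mu\|u_\mu v\|_\infty.
\]
In view of \eqref{F} and \eqref{id}, it remains to find $t_0\geq0$ such that \eqref{lowest} holds for $t\le t_0$ and
\begin{equation}\label{Sigma}
\Sigma\lesssim\eps_0\lambda^st^{\delta-1}\qquad\text{for }t>t_0.
\end{equation}

\medskip
\noindent\textbf{Case 1: $\alpha<0$.} Take $t_0=0$. With $\delta'=\delta s/(s-\alpha/2)<\delta$, \eqref{d1} and \eqref{d2} give
\[
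\|v\|_\infty\lesssim\eps_1t^{-1/2}\min\big(1,\lambda^{s-\alpha/2}\jt^\delta\big)\le\eps_1t^{-1/2}\lambda^s\jt^{\delta'}.
\]
As $\Sigma\lesssim\eps_0\jt^{C\eps_1^2-1/2}\|v\|_\infty$, \eqref{Sigma} holds once $C\eps_1^2\le\delta-\delta'$.

\medskip
\noindent\textbf{Case 2: $\alpha>0$.} Take $t_0=\lambda^{-a}$, and first let $t\le t_0$. If $F$ has frequencies $O(\lambda)$, then $\lambda t|\omega'|\lesssim1$ on its spectrum, so $\|W_\lambda F\|_2\sim\|F\|_2+\lambda\|JF\|_2$. Let
\[
n(t)=\|u_{\le\lambda}\|_2+\lambda\|Ju_{\le\lambda}\|_2.
\]
This is locally bounded, since $x\NN$ is locally bounded in $L^2$ by Lemma \ref{local}, and $n(0)\lesssim\eps_0\lambda^{1/2}$. The function $v-u_{\le\lambda}$ has frequencies comparable to $\lambda$, so \eqref{boot} gives $\|W_\lambda v\|_2\lesssim n+\lambda^sM$. By \eqref{W} with $\nu=\lambda$, it follows that $\|W_\lambda F_2\|_2\lesssim\eps_1^2\jt^{-1}(n+\lambda^sM)$. Since $J$ commutes with $\LL$, this and \eqref{F} give
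\[
n(t)\lesssim\eps_0\lambda^s\jt^\delta+\eps_1^2\int_0^t n(\tau)\,\frac{d\tau}{\langle\tau\rangle}.
\]
Gronwall's inequality yields $n\lesssim\eps_0\lambda^s\jt^\delta$, hence \eqref{lowest} for $t\le t_0$.

Now let $t>t_0$ and $\mu\ge4\lambda$. A point $x\in K_\mu^+\cup K_\mu^-$ has $|x|\sim t\mu^\alpha$ and lies in no $K_\nu^\pm$ with $\nu\le2\lambda$. At such a point, Lemma \ref{loc} gives
\[
|v|\lesssim M\sum_\nu\frac{\nu^{s+1/2}}{1+\nu|x|}\lesssim M(t\mu^\alpha)^{-1/2-s}.
\]
At all other points it gives $|u_\mu|\lesssim\mu^{1/2}(t\mu^a)^{-1}m_\mu M$. Bounding the remaining factor by \eqref{d2} in each case, we get
\[
\|u_\mu v\|_\infty\lesssim\frac{m_\mu\lambda^sM^2}{t\mu^\alpha}\Big((t\mu^\alpha\lambda)^{-s}+(t\lambda^\alpha\mu)^{-1/2}\Big).
\]
Here $t\lambda^\alpha\mu\ge t\mu^\alpha\lambda\ge(t\mu^a)^{\alpha/a}\ge1$ and $\alpha s/a\ge\alpha/4\ge2\delta$. The bracket is therefore $O((t\mu^a)^{-2\delta})$, and
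\[
\Sigma\lesssim\lambda^sM^3t^{-1-2\delta}\sum_\mu m_\mu^2\mu^{-\alpha-2a\delta}\lesssim\eps_0\lambda^st^{\delta-1},
\]
where the series converges by \eqref{s}. This proves \eqref{Sigma}.\qed

\section{Appendix}

\begin{lemma}\label{interp}
With $\theta=(1-\alpha)/5$,
\[
\|\zeta b\|_\infty\lesssim\|\langle\xi\rangle^{-1}b\|_2^\theta\,\|b\|_Y^{1-\theta}\le\|b\|_Y.
\]
\end{lemma}

\begin{proof}
Note that $0<\theta<2/5$ and $s=\frac a4(1+\frac52\theta)$. By \eqref{pieces}, $\|\zeta b_\lambda\|_\infty$ is at most $C\lambda^r$ times the middle expression. For $\lambda\le1$ we can take $r=s(1-\theta)-a/4>0$, and for $\lambda>1$ we can take $r=19/2+\theta-100(1/2-\theta)<0$.
\end{proof}

\begin{lemma}\label{sp}
If $b$ is supported in $\Omega\cap\{\lambda/2\le|\xi|\le2\lambda\}$ and $t>0$, then
\begin{align}
\|E_tb-A_tb\|_\infty&\lesssim(t\lambda^\alpha)^{-1/2}(1+t\lambda^a)^{-1/4}[b],\label{sp1}\\
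\|E_tb-A_tb\|_2&\lesssim(t\lambda^a)^{-1/8}[b].\label{sp2}
\end{align}
In particular $\|E_tb\|_\infty\lesssim(t\lambda^\alpha)^{-1/2}[b]$.
\end{lemma}

\begin{proof}
The change of variables $(\xi,x,t)\mapsto(\xi/\lambda,\lambda x,\lambda^at)$ reduces matters to $\lambda=1$. By symmetry we may assume that $b$ is supported in $[1/2,2]$. Then $\|E_tb\|_\infty\lesssim[b]$ and $\|A_tb\|_\infty\lesssim t^{-1/2}[b]$. This proves \eqref{sp1} for $t\le1$, and shows that \eqref{sp1} implies the last assertion.

Let $t\ge1$. If $x\notin-t\omega'([1/4,4])$, then $A_tb(x)=0$ and $|x+t\omega'|\gtrsim t$ on the support of $b$. One integration by parts gives $|E_tb(x)|\lesssim t^{-1}[b]$.

If $x=-t\omega'(\xi_0)$ with $\xi_0\in[1/4,4]$, put
\[
y=(\xi-\xi_0)\Big(2\int_0^1(1-r)\,|\omega''(\xi_0+r(\xi-\xi_0))|\,dr\Big)^{1/2}.
\]
Taylor's formula gives $x\xi+t\omega(\xi)=-\alpha t\omega(\xi_0)+\sigma ty^2/2$. The function $y$ is smooth in $(\xi,\xi_0)\in(0,\infty)^2$ and $\partial_\xi y>0$. So $Q(y)=b(\xi)\,d\xi/dy$ satisfies $\|Q\|_{H^1}\lesssim[b]$ and $Q(0)=|\omega''(\xi_0)|^{-1/2}b(\xi_0)$. By Parseval's identity,
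\[
E_tb(x)=\frac{e^{\ii\sigma\pi/4-\ii\alpha t\omega(\xi_0)}}{\sqrt{2\pi t}}\int_\R e^{-\ii\sigma\eta^2/(2t)}\widehat Q(\eta)\,d\eta.
\]
Replacing the exponential in the integral by $1$ gives exactly $A_tb(x)$. The error is at most
\[
t^{-1/2}\big\|\eta^{-1}(e^{-\ii\sigma\eta^2/(2t)}-1)\big\|_2\|Q'\|_2\lesssim t^{-3/4}[b].
\]
This proves \eqref{sp1}. Finally, $E_t$ and $A_t$ are isometries and $\|A_tb\|_1\lesssim t^{1/2}[b]$, so
\[
\|E_tb-A_tb\|_2^2=2\operatorname{Re}\,\langle A_tb-E_tb,A_tb\rangle\lesssim t^{-3/4}\,t^{1/2}[b]^2.\qedhere
\]
\end{proof}

We use the classical local theory (see \cite{Ka}) in the following form. For $u_0\in H^{100}$, each equation has a unique maximal solution $u\in C([0,T^*);H^{100})$. Its $L^2$ norm is conserved, and its $H^{100}$ norm is unbounded if $T^*<\infty$. The next lemma shows that the weighted quantities used above are finite. Their energy estimates are then justified by mollifying in $x$.

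\begin{lemma}\label{local}
If also $u_0\in H^{1,1}$, then $\|x\partial_xu\|_2$ and $\|\NN\|_{H^{1,1}}$ are locally bounded on $[0,T^*)$, and $h$ is continuous in the $Y$ norm. For \eqref{kdv}, $f$ is continuous in $H^{1,1}$.
\end{lemma}

\begin{proof}
Work on a compact time interval, with constants depending on $u$. For $r$ near $1$, the function $u(rx,t)$ solves the same Cauchy problem as $u$, up to errors of size $O(|r-1|)$ in $L^2$ in the equation and in the data. The $L^2$ estimate for differences gives $\|u(r\,\cdot,t)-u(\cdot,t)\|_2\lesssim|r-1|$. Hence $x\partial_xu$ is bounded in $L^2$. Then $\partial_x(x|u|^2)$ is bounded in $L^1$, so $x|u|^2$ is bounded, and $\NN$ is bounded in $H^{1,1}\cap H^{99}$.

Since $\partial_th=e^{-\ii t\omega}\widehat\NN$ and $\xi\omega'=a\omega$, the function $h$ is Lipschitz in time for the second term of the $Y$ norm. It is continuous for the first term because $u\in C([0,T^*);H^{100})$. For \eqref{kdv} we have $|\omega'\widehat\NN|\lesssim|\xi|^a|\widehat{u^3}|$, so $\partial_tf$ is bounded in $H^{1,1}$.
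\end{proof}

The last proof is not needed for either theorem.

\begin{proof}[Proof of Proposition \ref{counter}]
Let $\alpha\le-1/2$, that is, $a\le1/2$. Choose $\phi$ with $0\le\widehat\phi\in C_c^\infty(0,\infty)$ and $\widehat\phi>0$ on $[1,2]$. Then $\int|\phi|^2\phi\,dx>0$. For $u_0=\eps e^{\ii|D|^a}\phi$ with $\eps$ small, $u(1)=\eps\phi+O(\eps^3)$ in $H^1$. Hence $c=\int_1^t\tau\widehat\NN(0,\tau)\,d\tau\ne0$ for $t>1$ close to $1$. As $\xi\to0$,
\[
h(\xi,t)-h(\xi,1)-\int_1^t\widehat\NN\,d\tau=\int_1^t(e^{\ii\tau|\xi|^a}-1)\widehat\NN\,d\tau=\ii|\xi|^a(c+o(1)).
\]
If $xf(1)$ and $xf(t)$ were both in $L^2$, the left side would be in $H^1$ by Lemma \ref{local}. It vanishes at $0$, so it would be $o(|\xi|^{1/2})$, a contradiction.

Now let $\alpha>1/2$ and $p_0<(\alpha-1/2)/100$. Take $u_0=\eps e^{-x^2}$ and suppose that \eqref{false} holds for all small $\eps$, with $\eps_0\sim\eps$. We now know \eqref{boot} with $C\eps$ in place of $\eps_1$, so \eqref{gt} holds with $C\eps^3$ in place of $\eps_1^3$. Apply $\|b\|_\infty^2\le\|b\|_2\|b'\|_2$ to the increments of $|h|=|g|$ on dyadic time intervals, and use $\|h(1)-\widehat{u_0}\|_\infty\lesssim\eps^3$. This gives $\big||h(t)|-|\widehat{u_0}|\big|\lesssim\eps^2$ for $t\geq1$.

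Thus, for a fixed small $\eps$ and $0<\xi\le1$, we have $|h|\sim\eps$ and $|H(\xi,2t)-H(\xi,t)|\sim\eps^2\xi^{1-\alpha}$. By \eqref{scat}, the function $k=h(2t)-h(t)$ satisfies $|k(\xi)|\sim\eps^3\xi^{1-\alpha}$ for $t^{-1/80}\le\xi\le1$ and $t$ large. Comparing its values at $t^{-1/80}$ and $t^{-1/100}$ gives $\|k'\|_2\gtrsim\eps^3t^{(\alpha-1/2)/100}$. This contradicts \eqref{false} as $t\to\infty$.
\end{proof}

\end{document}
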